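\documentclass[12pt,twoside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}

\title[Bulk correlations in ASMs]{Bulk correlations in alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alternating sign matrices (ASMs) are equinumerous with totally symmetric self-complementary plane partitions (TSSCPPs), whose correlations were expressed by Ayyer and Chhita through a fixed number of hypergeometric sums. We give an exact formula for the law of the corner sum at an arbitrary position of a uniformly random ASM, and use it to prove that the one-point function of ASMs has no expression of that kind. As a function of the order $n$, the expected $(i,j)$ entry satisfies a linear recurrence whose minimal order is exactly $\min(i,j)$, or one less if $i=j$ is a multiple of three. At suitable positions inside the arctic curve, its denominator has of order $n^2$ digits. As a consequence, every bijection from TSSCPPs to ASMs is nonlocal: finding certain single entries of the matrix requires inspecting at least linearly many lozenges.
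\end{abstract}

\maketitle

\section{Introduction}

An alternating sign matrix (ASM) of order $n$ is an $n\times n$ matrix with entries in $\{0,1,-1\}$ whose nonzero entries alternate in sign along each row and column, starting and ending with $1$. Their number is
\begin{equation}
A_n=\prod_{k=0}^{n-1}\frac{(3k+1)!}{(n+k)!},
\end{equation}
by theorems of Zeilberger~\cite{Zei96a} and Kuperberg~\cite{Kup96}. Andrews~\cite{And94} showed that $A_n$ also counts totally symmetric self-complementary plane partitions (TSSCPPs) of order $n$, as predicted by Mills, Robbins and Rumsey~\cite{MRR86}. Since TSSCPPs form a dimer model, this coincidence raises the question of how much of the solvability of dimer models carries over to ASMs.

At the boundary, a great deal does. The position of the $1$ in the first row has a hypergeometric law~\cite{Zei96b}, and the joint laws on two, three and four sides are explicit~\cite{Str06,AR13,Beh13}. The arctic curve is a union of elliptic arcs~\cite{Agg20}. Frozen corners are counted by determinants and Pfaffians~\cite{Li26,Lia26}, and the edge fluctuations are those familiar from dimer models~\cite{ACJ23,Lia26}.

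Less is known in the bulk. For TSSCPPs, Ayyer and Chhita~\cite{AC21} found the inverse Kasteleyn matrix. Their formula gives the probability of any lozenge using a number of hypergeometric sums that depends neither on $n$ nor on the position. They singled out the bulk correlations of ASMs as an open problem. Multiple integral representations are available from the six-vertex model~\cite{CP08,CP11,CDP21}, but the number of integrations grows with the distance from the boundary. To our knowledge, it has not been known whether this growth can be avoided for the one-point function. Recently, Bufetov and Obukhov~\cite{BO26} determined the limit shape of ASMs in terms of a solution of Painlev\'e~VI, which suggests that it cannot.

In this paper we prove that it cannot. We first find an exact formula for the law of the corner sum at $(i,j)$. It has $\min(i,j)$ nonconstant terms, and the $m$th of them is $(A_{n-1}/A_n)^m$ times a rational function of $n$. We then determine exactly which terms survive in the mean: all of them, with at most one exception. This shows that the one-point function is not holonomic. Working modulo large primes gives a stronger obstruction, which holds along rays inside the arctic curve. Comparing it with the formula of~\cite{AC21} gives a lower bound that applies to every bijection between TSSCPPs and ASMs.

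Several of our tools are classical. The interpolation argument is Korepin's~\cite{Kor82}. The determinant in \eqref{eq:T} is a specialization of Slavnov's~\cite{Sla89}, with the twist used for the XXZ chain in~\cite{KMST05}, and our expansion is in the spirit of the expansion into irreducible parts of Izergin and Korepin~\cite{IK84}. The use of the refined enumeration in the homogeneous limit is due to Colomo and Pronko~\cite{CP08}. Disproving holonomicity through an unbounded family of singularities goes back to Guttmann and Enting~\cite{GE96}; see also~\cite{Rec06}. The main new ingredient is Proposition~\ref{prop:F}, a nonvanishing result for the derivative of Slavnov's determinant. It rests on a symmetry of order three and works in positive characteristic.

The paper is arranged as follows. Section~\ref{sec:six} sets up the six-vertex weights, and Section~\ref{sec:summary} states the results. The exact formula is proved in Section~\ref{sec:formula} and the nonvanishing result in Section~\ref{sec:origin}. Section~\ref{sec:main} deduces the main theorems and their corollaries. Two determinant lemmas used along the way are proved in Section~\ref{sec:det}.

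\section{From ASMs to the six-vertex model}\label{sec:six}

For an ASM $M=(M_{k,l})$ of order $n$, the \emph{corner sums} are
\[
C_{i,j}=\sum_{k\le i}\sum_{l\le j}M_{k,l},\qquad 0\le i,j\le n.
\]
They determine the entries by
\begin{equation}\label{eq:diff}
M_{i,j}=C_{i,j}-C_{i-1,j}-C_{i,j-1}+C_{i-1,j-1}.
\end{equation}
The difference $C_{i,j}-C_{i-1,j}\in\{0,1\}$ is the state of one edge in the corresponding six-vertex configuration. We write $\E_n$ for expectation under the uniform measure.

\begin{thm}[Zeilberger~\cite{Zei96b}]
Let the coefficient of $z^\alpha$ in $h_n(z)$ be the probability that $M_{1,\alpha+1}=1$. Then
\begin{equation}\label{eq:h}
h_n(z)=\binom{3n-2}{n-1}^{-1}\sum_{\alpha=0}^{n-1}\binom{n-1+\alpha}{n-1}\binom{2n-2-\alpha}{n-1}z^\alpha .
\end{equation}
\end{thm}

We put $u_n=h_n(0)=A_{n-1}/A_n$, with $A_0=1$. The following polynomials are used throughout:
\begin{equation}
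\begin{gathered}
a(z,w)=1-zw,\qquad b(z,w)=1-z-w,\qquad a'(z,w)=z+w-zw,\\
e(z,z')=1-z'+zz',\qquad d(z)=e(z,z)=1-z+z^2 .
\end{gathered}
\end{equation}
A set of variables in place of an argument means the product over that set. For instance, $a(I,J)=\prod_{z\in I}\prod_{w\in J}a(z,w)$. We write $\Delta(z_1,\dots,z_m)=\prod_{k<l}(z_l-z_k)$.

Attach a variable $x_k$ to row $k$ and $y_l$ to column $l$. Give the entry $M_{k,l}$ weight $1$ if it equals $1$, and weight $d(x_k)d(y_l)$ if it equals $-1$. A zero entry gets weight $b(x_k,y_l)$ if the sum of the entries to its left equals the sum of the entries above it, and $a(x_k,y_l)$ otherwise. Let $\mathrm{wt}(M)$ be the product of these weights. When all the variables are zero, every ASM has weight $1$.

These are the usual six-vertex weights with crossing parameter $\eta=\pi/3$, in rational coordinates. Indeed, put
\[
x=-\frac{\sin\varepsilon}{\sin(\eta-\varepsilon)},\qquad y=-\frac{\sin\delta}{\sin(\eta-\delta)},\qquad
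\gamma=\frac{\sin\eta}{\sin(\eta-\varepsilon)\sin(\eta-\delta)}.
\]
Then $a(x,y)=\gamma\sin(\eta-\varepsilon-\delta)$, $b(x,y)=\gamma\sin(\eta+\varepsilon+\delta)$ and $d(x)d(y)=(\gamma\sin\eta)^2$. Each row and column has one more $1$ than $-1$, so moving the weight of the $1$'s onto the $-1$'s changes $\mathrm{wt}(M)$ only by a factor independent of $M$. The partition function therefore takes the following form.

\begin{thm}[Izergin~\cite{Ize87}]
With $\Phi_{k,l}=1/(a(x_k,y_l)b(x_k,y_l))$,
\begin{equation}\label{eq:izergin}
Z(x_1,\dots,x_n;y_1,\dots,y_n):=\sum_M\mathrm{wt}(M)
=\frac{\prod_{k,l}a(x_k,y_l)b(x_k,y_l)}{\Delta(x_1,\dots,x_n)\Delta(y_1,\dots,y_n)}\det\Phi .
\end{equation}
\end{thm}

To keep track of $C_{i,j}$, split the variables into
\[
X=\{x_1,\dots,x_i\},\quad X'=\{x_{i+1},\dots,x_n\},\quad Y=\{y_1,\dots,y_j\},\quad Y'=\{y_{j+1},\dots,y_n\}.
\]
Put $\bar X=X\cup X'$, $\bar Y=Y\cup Y'$ and
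\[
Z_\kappa(X,X';Y,Y')=\sum_M\kappa^{C_{i,j}}\,\mathrm{wt}(M).
\]

\begin{prop}\label{prop:rec}
The polynomial $Z_\kappa$ is symmetric in each of the four sets of variables, and has degree at most $n-1$ in each $x\in X$. If $y\in Y$ and $x+y=1$, then
\begin{equation}\label{eq:rec1}
Z_\kappa(X,X';Y,Y')=\kappa\, a(x,\bar Y\setminus y)\,a(\bar X\setminus x,y)\,Z_\kappa(X\setminus x,X';Y\setminus y,Y').
\end{equation}
If $y\in Y'$ and $xy=1$, then
\begin{equation}\label{eq:rec2}
Z_\kappa(X,X';Y,Y')=b(x,\bar Y\setminus y)\,b(\bar X\setminus x,y)\,Z_\kappa(X\setminus x,X';Y,Y'\setminus y).
\end{equation}
\end{prop}

\begin{proof}
Fix the partial column sums after rows $k-1$ and $k+1$. By the Yang--Baxter equation, the total weight of rows $k$ and $k+1$ is symmetric in $x_k$ and $x_{k+1}$; see~\cite{Kor82,Kup96}. For $k\ne i$, the choice of these two rows does not affect $C_{i,j}$. This gives the symmetry in $X$ and in $X'$, and columns are treated in the same way.

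We may now assume $x=x_1$. The first row consists of a $1$ and $n-1$ zeros, which gives the degree bound. For \eqref{eq:rec1}, take $y=y_1$. Since $b(x,y)=0$, only matrices with $M_{1,1}=1$ contribute, and the other entries of their first row and column have weights $a$. For \eqref{eq:rec2}, take $y=y_n$. Since $a(x,y)=0$, only matrices with $M_{1,n}=1$ contribute, and the other entries of their first row and last column have weights $b$. Deleting that row and column gives the two identities.
\end{proof}

Taking $\kappa=1$ shows that both recurrences hold for $Z$, for any row variable and any column variable.

\section{Summary of results}\label{sec:summary}

We write $[z^\alpha]F$ for a Taylor coefficient at the origin and $v_p$ for the $p$-adic valuation. All the dependence on $n$ in our formula is carried by the kernel
\begin{equation}\label{eq:H}
H_n(z,w)=\sum_{k=0}^{n-1}\left(\frac{zw}{(1-z)(1-w)}\right)^{k}\frac{h_{n-k}(z)\,h_{n-k}(w)}{u_{n-k}} .
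\end{equation}
For $\bz=(z_1,\dots,z_m)$ and $\bw=(w_1,\dots,w_m)$, define an $m\times m$ matrix by
\begin{equation}\label{eq:Omega}
\Omega_{k,l}=\frac{\kappa\prod_{k'\ne k}e(z_k,z_{k'})\prod_{l'\ne l}a(z_k,w_{l'})-\prod_{k'\ne k}e(z_{k'},z_k)\prod_{l'\ne l}a'(z_k,w_{l'})}{b(z_k,w_l)},
\end{equation}
and set $T_0=1$ and
\begin{align}
T_m(\bz;\bw)&=\frac{b(\bz,\bw)\,\det\Omega}{\Delta(\bz)\Delta(\bw)\prod_{k\ne l}e(z_k,z_l)},\label{eq:T}\\
S_m(\bz;\bw)&=\frac{\Delta(\bz)\Delta(\bw)\,a(\bz,\bw)\,T_m(\bz;\bw)}{b(\bz,\bw)\prod_{k\ne l}e(z_k,z_l)e(w_k,w_l)} .\label{eq:S}
\end{align}
We will see that $T_m$ is a polynomial with integer coefficients, so $S_m$ is a power series with coefficients in $\Z[\kappa]$.

\begin{thm}\label{thm:formula}
For $1\le i,j\le n$,
\begin{multline}\label{eq:formula}
\E_n\big[\kappa^{C_{i,j}}\big]=1+\sum_{m=1}^{\min(i,j)}\frac1{m!}\Big[\prod_{k=1}^m z_k^{i-1}w_k^{j-1}\Big]\\
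S_m(\bz;\bw)\prod_{k=1}^m H_n(z_k,w_k)(1-z_k)^{j-1}(1-w_k)^{i-1}.
\end{multline}
\end{thm}

Let $\Theta_m(n;i,j)$ be the derivative at $\kappa=1$ of the $m$th term, so that
\begin{equation}\label{eq:mean}
\E_n[C_{i,j}]=\sum_{m=1}^{\min(i,j)}\Theta_m(n;i,j).
\end{equation}
Together with \eqref{eq:diff}, this gives the one-point function at every position. For example,
\[
\E_5[C_{2,2}]=\frac{334}{429}+\frac{7}{429},\qquad \E_5[C_{2,3}]=\frac{459}{429}+\frac{58}{429}.
\]
These two numbers add up to $2$, as reflection symmetry requires.

The term $\Theta_1$ is a double contour integral of the sort that gives the whole answer in a dimer model. Our two main theorems show that the remaining terms cannot be removed or resummed into a formula of that sort. A \emph{recurrence of order $r$} for a sequence $(q_n)$ is a relation $\sum_{t=0}^r c_t(n)q_{n+t}=0$, valid for all large $n$, whose coefficients are polynomials that are not all zero. A sequence with such a recurrence is \emph{P-recursive}.

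\begin{thm}\label{thm:order}
Fix $i,j\ge1$. For each of the sequences $n\mapsto\E_n[C_{i,j}]$ and $n\mapsto\E_n[M_{i,j}]$, the least order of a recurrence is
\[
\begin{cases}
\min(i,j)-1&\text{if $i=j$ and $3\mid i$,}\\
\min(i,j)&\text{otherwise.}
\end{cases}
\]
In particular, $\E_n[M_{i,j}]$ satisfies no nontrivial linear recurrence in $n$ with coefficients polynomial in $(n,i,j)$, and so it is not a holonomic function of $(n,i,j)$.
\end{thm}

In this theorem the position is fixed while $n$ grows, so it leaves room for a closed formula valid only in the bulk. The next theorem applies to positions proportional to $n$.

\begin{thm}\label{thm:denom}
Let $s$ be a positive integer not divisible by $3$. Let $p$ be a prime with
\[
2n<p\le 3(n-s)+1,
\]
and suppose that some power of $p$ is congruent to $-1$ modulo $3s$. Then each of the rational numbers
\[
\E_n[C_{s,s}],\qquad \E_n[C_{s,s}-C_{s-1,s}],\qquad \E_n[M_{s,s}]
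\]
has $p$-adic valuation exactly $-s$.
\end{thm}

\begin{cor}\label{cor:bulk}
Let $0<\alpha<1/3$. There are integers $s_n$ with $s_n/n\to\alpha$ such that the denominator of $\E_n[M_{s_n,s_n}]$, in lowest terms, is at least
\begin{equation}\label{eq:height}
\exp\Big(\Big(\frac{\alpha(1-3\alpha)}{120}-o(1)\Big)n^2\Big).
\end{equation}
Moreover, the sequence $n\mapsto\E_n[M_{\lfloor\alpha n\rfloor,\lfloor\alpha n\rfloor}]$ is not P-recursive. The same statements hold for the other two quantities in Theorem~\ref{thm:denom}.
\end{cor}

The point $(\alpha,\alpha)$ lies inside the arctic curve as soon as $\alpha>1-\sqrt3/2\approx0.134$; see~\cite{Agg20}. The order $n^2$ in \eqref{eq:height} is optimal, because the denominator divides $A_n$.

To see which formulas this excludes, consider a sum over a fixed number of indices of size $O(n)$. Suppose its summand is a ratio of a fixed number of factorials and powers of rational constants, with arguments linear in the indices and in $n,i,j$. All terms have a common denominator of the form $(Kn)!^K\,K^{Kn}$ for a fixed integer $K$. Hence the numerator and denominator of the sum have $O(n\log n)$ digits. The same is true of any fixed rational expression in such sums, such as a Pfaffian of fixed size. Every $k$-point function of TSSCPPs has this form by~\cite{AC21}. By Corollary~\ref{cor:bulk}, the one-point function of ASMs does not, even if $(i/n,j/n)$ is restricted to a small neighbourhood of $(\alpha,\alpha)$.

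The same contrast constrains bijections. As in~\cite{AC21}, view a TSSCPP as a lozenge tiling of one twelfth of a hexagon, and encode it by the indicator variables of the possible lozenges.

\begin{cor}\label{cor:bij}
Let $\alpha$ and $s=s_n$ be as in Corollary~\ref{cor:bulk}, with $s_n$ chosen as in its proof, and let $n$ be large. For any bijection $\Psi$ from TSSCPPs of order $n$ to ASMs of order $n$, every integer polynomial in the lozenge indicators that computes $\Psi(\pi)_{s,s}$ has degree at least $s/2$. In particular, an algorithm that finds this one entry by adaptively inspecting lozenges of $\pi$ must make at least $s/2$ inspections in the worst case.
\end{cor}

Our results do not exclude a determinant whose size grows with $n$, or a polynomial-time algorithm for the one-point function. Also, our arithmetic argument uses both $i=j$ and $\alpha<1/3$. We expect these two restrictions to be unnecessary.

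\begin{conj}
For every $(\alpha,\beta)\in(0,1)^2$, the sequence $n\mapsto\E_n[M_{\lfloor\alpha n\rfloor,\lfloor\beta n\rfloor}]$ is not P-recursive.
\end{conj}

\section{Proof of Theorem~\ref{thm:formula}}\label{sec:formula}

We need the following properties of $T_m$, which are proved in Section~\ref{sec:det}.

\begin{lem}\label{lem:T}
For $m\ge1$, $T_m$ is a polynomial in $\Z[\kappa,\bz,\bw]$. It is symmetric in $\bz$ and in $\bw$, and has degree at most $m-1$ in each $z_k$. If $|I|=|J|=m-1$ and $x+y=1$, then
\begin{equation}\label{eq:Trec}
T_m(I\cup x;J\cup y)=\big(\kappa\,a(x,J)a(I,y)-e(I,x)e(J,y)\big)\,T_{m-1}(I;J).
\end{equation}
\end{lem}

Put $f(z,z')=e(z,z')/(z-z')$. Direct substitution shows that if $xy=1$, then
\begin{equation}\label{eq:id1}
f(z,x)\,a(z,y)=b(z,y),
\end{equation}
and that if $x+y=1$, then
\begin{equation}\label{eq:id2}
\begin{aligned}
b(z,y)&=x-z,& a(z,y)&=e(x,z),& a'(z,y)&=e(z,x),\\
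b(x,w)&=y-w,& a(x,w)&=e(y,w),& a'(x,w)&=e(w,y).
\end{aligned}
\end{equation}
We first expand $Z_\kappa$ in ordinary partition functions of smaller orders.

\begin{prop}\label{prop:expand}
The polynomial $Z_\kappa(X,X';Y,Y')$ equals
\begin{multline}\label{eq:expand}
\sum_{m\ge0}\ \sum_{\substack{I\subseteq X,\ J\subseteq Y\\|I|=|J|=m}}T_m(I;J)\,b(I,Y\setminus J)\,b(X\setminus I,J)\,a(I,Y')\,a(X',J)\\
\times f(I,X\setminus I)\,f(J,Y\setminus J)\,Z(\bar X\setminus I;\bar Y\setminus J).
\end{multline}
\end{prop}

\begin{proof}
We use induction on $|X|$. The case $X=\emptyset$ is trivial, so fix $x\in X$.

The sum \eqref{eq:expand} is symmetric in $X$. Its product with $\Delta(X)$ is an antisymmetric polynomial in $X$, so the sum itself is a polynomial in $X$. Each term is $O(x^{n-1})$ as $x\to\infty$, since the factors $f$ stay bounded. Indeed, if $x\in I$, then $T_m$ contributes degree at most $m-1$ and the factors $a,b$ contribute $n-m$. If $x\notin I$, then $Z$ contributes at most $n-m-1$ and $b(x,J)$ contributes $m$. It is therefore enough to show that the sum satisfies \eqref{eq:rec1} and \eqref{eq:rec2}, which together prescribe its values at $n$ distinct points $x$. Below, the \emph{reduced term} is the $(I,J)$ term of \eqref{eq:expand} with $x$ and $y$ deleted from the sets of variables.

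\smallskip\noindent
\textbf{Case (i)}: $y\in Y'$ and $xy=1$. Terms with $x\in I$ vanish because of the factor $a(I,Y')$. By \eqref{eq:rec2} for $Z$, a term with $x\notin I$ is the reduced term multiplied by
\[
b(x,J)\,a(I,y)\,f(I,x)\,b\big(x,\bar Y\setminus(J\cup y)\big)\,b\big(\bar X\setminus(I\cup x),y\big).
\]
By \eqref{eq:id1}, this is $b(x,\bar Y\setminus y)\,b(\bar X\setminus x,y)$, which proves \eqref{eq:rec2}.

\smallskip\noindent
\textbf{Case (ii)}: $y\in Y$ and $x+y=1$. A term for which exactly one of $x\in I$ and $y\in J$ holds contains $b(x,y)$, so it vanishes. The other terms come in pairs $(I,J)$ and $(I\cup x,J\cup y)$, with $x\notin I$ and $y\notin J$. Put
\[
\Lambda=a\big(x,\bar Y\setminus(J\cup y)\big)\,a\big(\bar X\setminus(I\cup x),y\big).
\]
By \eqref{eq:rec1} for $Z$ and by \eqref{eq:id2}, the first term of the pair is the reduced term multiplied by
\[
b(I,y)f(I,x)\,b(x,J)f(J,y)\,\Lambda=e(I,x)\,e(J,y)\,\Lambda .
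\]
The signs cancel because $|I|=|J|$. For the second term, \eqref{eq:id2} gives $b(z,y)f(x,z)=a(z,y)$ and $b(x,w)f(y,w)=a(x,w)$. Hence it is $\Lambda$ times the reduced term with $T_m(I;J)$ replaced by $T_{m+1}(I\cup x;J\cup y)$. By \eqref{eq:Trec}, the pair adds up to the reduced term multiplied by
\[
\kappa\,a(x,J)\,a(I,y)\,\Lambda=\kappa\,a(x,\bar Y\setminus y)\,a(\bar X\setminus x,y).
\]
This proves \eqref{eq:rec1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Write $I^c=\bar X\setminus I$ and $J^c=\bar Y\setminus J$, and order all sets by their indices. By \eqref{eq:izergin} and Jacobi's theorem on complementary minors,
\[
\frac{Z(I^c;J^c)}{Z(\bar X;\bar Y)}=\det(\Phi^{-1})_{J,I}\;
\frac{\Delta(I)\Delta(J)\prod_{x\in I,\,x'\in I^c}(x-x')\prod_{y\in J,\,y'\in J^c}(y-y')}{(ab)(I,J)\,(ab)(I,J^c)\,(ab)(I^c,J)} .
\]
Here the sign in Jacobi's theorem cancels the signs from reordering the two Vandermonde products. Define
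\[
\rho(z)=\frac{e(z,X)\prod_{x\in X'}(z-x)}{d(z)\,a(z,Y)\,b(z,Y')},\qquad
\tilde\rho(w)=\frac{e(w,Y)\prod_{y\in Y'}(w-y)}{d(w)\,a(X,w)\,b(X',w)} .
\]
Dividing \eqref{eq:expand} by $Z(\bar X;\bar Y)$ and using \eqref{eq:S} gives
\[
\frac{Z_\kappa}{Z}=\sum_{m=0}^{\min(i,j)}\sum_{|I|=|J|=m}\det(\Phi^{-1})_{J,I}\,S_m(I;J)\,\rho(I)\,\tilde\rho(J).
\]
Since $\rho$ vanishes on $X'$ and $\tilde\rho$ vanishes on $Y'$, we may let $I$ and $J$ range over all subsets of $\bar X$ and $\bar Y$ of size $m$. Consider the functional
\[
\mathcal LF=\sum_{k,l=1}^n(\Phi^{-1})_{l,k}\,F(x_k,y_l).
\]
As $S_m$ is antisymmetric in each set of variables, the $m$th term above is
\begin{equation}\label{eq:tensor}
\frac1{m!}\,\mathcal L^{\otimes m}\big(S_m(\bz;\bw)\,\rho(\bz)\,\tilde\rho(\bw)\big),
\end{equation}
where the $k$th copy of $\mathcal L$ acts on $(z_k,w_k)$.

We now let all $x_k$ and $y_l$ tend to zero. Let $N_n$ be the symmetric matrix with entries $[z^\alpha w^\beta]\,(a(z,w)b(z,w))^{-1}$, for $0\le\alpha,\beta<n$. The value of $\mathcal LF$ is unchanged if the same invertible row and column operations are applied to $\Phi$ and to $(F(x_k,y_l))$. We may thus replace both matrices by their divided differences. For functions holomorphic in a fixed polydisc, these converge to Taylor coefficients. Hence $\det N_n=A_n\neq0$ by \eqref{eq:izergin}, and
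\[
\mathcal LF\longrightarrow[z^{n-1}w^{n-1}]\,B_nF,\qquad
B_n(z,w)=\sum_{\alpha,\beta=0}^{n-1}(N_n^{-1})_{n-1-\alpha,\,n-1-\beta}\,z^\alpha w^\beta .
\]
Also, uniformly near the origin,
\[
\rho(z)\to\frac{z^{n-i}(1-z)^{j-n}}{d(z)},\qquad\tilde\rho(w)\to\frac{w^{n-j}(1-w)^{i-n}}{d(w)} .
\]
Taking the limit in \eqref{eq:tensor} gives \eqref{eq:formula}, with $H_n$ replaced by
\[
\hat H_n(z,w)=\frac{B_n(z,w)}{(1-z)^{n-1}(1-w)^{n-1}d(z)d(w)} .
\]

It remains to show that $\hat H_n\equiv H_n$ modulo $(z^n,w^n)$. Since $T_1=\kappa-1$, the case $i=1$ of the formula just proved says that $C_{1,j}=1$ with probability $[w^{j-1}]\hat H_n(0,w)/(1-w)$, for $1\le j\le n$. Thus $\hat H_n(0,w)\equiv h_n(w)$ modulo $w^n$, and by symmetry $\hat H_n(z,0)\equiv h_n(z)$ modulo $z^n$.

Let $v$ be the last column of $N_n^{-1}$ and $v_{n-1}=A_{n-1}/A_n$ its last entry. The block inversion formula reads $N_n^{-1}=(N_{n-1}^{-1}\oplus0)+vv^{T}/v_{n-1}$. In terms of generating functions, with $\hat H_0=0$, it becomes
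\[
\hat H_n(z,w)=\frac{zw}{(1-z)(1-w)}\,\hat H_{n-1}(z,w)+\frac{\hat H_n(z,0)\,\hat H_n(0,w)}{\hat H_n(0,0)} .
\]
Comparing with \eqref{eq:H} and using induction on $n$ completes the proof.
\end{proof}

\section{The derivative at $\kappa=1$}\label{sec:origin}

The terms of \eqref{eq:mean} are governed by the polynomials
\[
F_m(\bz;\bw)=\partial_\kappa T_m(\bz;\bw)\big|_{\kappa=1}\in\Z[\bz,\bw].
\]
At the origin, $T_1,T_2,T_3$ equal $\kappa-1$, $(\kappa-1)(2\kappa-1)$ and $(\kappa-1)^2(7\kappa-1)$. The double root in the third case is part of the following pattern.

\begin{prop}\label{prop:F}
Let $m\ge1$.
\begin{enumerate}
\item If $3\nmid m$, the integer $F_m(0;0)$ is nonzero. It is not divisible by any prime that has a power congruent to $-1$ modulo $3m$.
\item If $3\mid m$, then $F_m(0;0)=0$, and the linear part of $F_m$ is a nonzero multiple of $\sum_k(z_k+w_k)$.
\end{enumerate}
\end{prop}

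The proof uses a symmetry of order three. Identify a polynomial $P(u)$ of degree at most $m$ with a binary form $P(u,v)$ of degree $m$. The substitution $(u,v)\mapsto(-v,u-v)$ has order three. It permutes the linear forms $u$, $-v$, $v-u$ cyclically, and it induces the M\"obius map $\sigma(u)=1/(1-u)$. We denote the orbit of $P$ by
\[
P_0=P,\qquad P_1(u)=(u-1)^mP(\sigma u),\qquad P_2(u)=(-u)^mP(\sigma^2u).
\]
Set
\[
Q(u)=\prod_{k=1}^m(u-z_k),\qquad R(u)=\prod_{l=1}^m(u-1+w_l),
\]
and define
\begin{equation}\label{eq:L}
L_\kappa P=\kappa\,Q_1\,(P_2R_0-P_0R_2)+Q_2\,(P_0R_1-P_1R_0).
\end{equation}
Let $\det L_\kappa\in\Z[\kappa,\bz,\bw]$ be the determinant of the map $P\mapsto L_\kappa P\bmod Q$ on polynomials of degree less than $m$. The next lemma is proved in Section~\ref{sec:det}.

\begin{lem}\label{lem:L}
We have $\det L_\kappa=\pm\, T_m(\bz;\bw)\prod_kd(z_k)^2\prod_{k\ne l}e(z_k,z_l)$.
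\end{lem}

For the rest of this section, $\K$ is either $\mathbb C$ or the algebraic closure of $\mathbb F_p$, where some power of $p$ is $-1$ modulo $3m$. In both cases $3m\ne0$ in $\K$. In both cases $\K$ also has an automorphism that inverts all $3m$th roots of unity, namely complex conjugation or a power of the Frobenius map.

The fixed points of $\sigma$ are the two roots $\xi$ and $\bar\xi=\xi^{-1}$ of $d$. They satisfy $\xi^3=-1$, and $\xi^2$ is a primitive cube root of unity. Put
\[
\Pi=Q_0Q_1Q_2,\qquad r=\frac RQ,\qquad
D(P)=\det\begin{pmatrix}Q_0&Q_1&Q_2\\P_0&P_1&P_2\\R_0&R_1&R_2\end{pmatrix}.
\]
With $g=P/Q$, $g_t=g\circ\sigma^t$ and $r_t=r\circ\sigma^t$, we have
\begin{equation}\label{eq:D}
\frac{D(P)}{\Pi}=\det\begin{pmatrix}1&1&1\\g_0&g_1&g_2\\r_0&r_1&r_2\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem:rigid}
Let $Q=u^m$ and $R=(u-1)^m$. If $P\in\K[u]$ has degree at most $m$ and $D(P)=0$, then $P$ is a linear combination of $Q$ and $R$.
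\end{lem}

\begin{proof}
The functions $r_0,r_1,r_2$ are distinct, because their poles are. By \eqref{eq:D}, the rational function
\[
\lambda=\frac{g_t-g_{t'}}{r_t-r_{t'}}=\frac{P_tQ_{t'}-P_{t'}Q_t}{R_tQ_{t'}-R_{t'}Q_t}
\]
does not depend on the pair $t\ne t'$. We show that it has no pole on the projective line.

At a pole $u$, all three forms $R_tQ_{t'}-R_{t'}Q_t$ vanish. Now
\[
(Q_0,Q_1,Q_2)=\big(u^m,(-1)^m,(1-u)^m\big),\qquad (R_0,R_1,R_2)=(-1)^m(Q_2,Q_0,Q_1).
\]
So at a pole, $(Q_0,Q_1,Q_2)$ is an eigenvector of the cyclic shift. Its coordinates are then nonzero and have equal cubes. Thus $u\ne\infty$, and $\zeta=-u$ and $\zeta'=u-1$ are $3m$th roots of unity with $1+\zeta+\zeta'=0$. Applying the automorphism of $\K$ gives $1+1/\zeta+1/\zeta'=0$. Hence $\zeta\zeta'=1$, which says that $d(u)=0$.

The only possible poles are therefore $\xi$ and $\bar\xi$. At $\xi$, the function $g_1-g_0$ is regular and vanishes. The function $r_1-r_0$ has only a simple zero there, because $\sigma'(\xi)=\xi^2\ne1$ and $r'(u)=m(1-1/u)^{m-1}u^{-2}$ is nonzero at $\xi$. So $\lambda$ is regular at $\xi$, and likewise at $\bar\xi$.

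It follows that $\lambda$ is constant, and so $g-\lambda r$ is invariant under $\sigma$. The only possible pole of $g-\lambda r$ is at $0$, which is not fixed by $\sigma$. Hence $g-\lambda r$ is constant too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
We work over the local ring $\cO=\K[[\bz,\bw]]$ and write $\doteq$ for equality up to a unit. The words ``at the origin'' mean modulo the maximal ideal. We claim that
\begin{equation}\label{eq:claim}
F_m\doteq r(\xi)-r(\bar\xi).
\end{equation}

Let $V$ be the $\cO$-module of polynomials of degree at most $m$. Since $R$ is monic and $L_\kappa R=0$, we may regard $\det L_\kappa$ as the determinant of a map $V/\cO R\to\cO[u]/(Q)$. At the origin $Q$ and $R$ are linearly independent, so they extend to a basis $Q,R,P^{(1)},\dots,P^{(m-1)}$ of $V$. Put
\[
\Gamma=R_0Q_1Q_2+Q_0R_1Q_2+Q_0Q_1R_2=(r_0+r_1+r_2)\,\Pi .
\]
From \eqref{eq:L} we have, modulo $Q$,
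\[
L_\kappa Q\equiv(\kappa-1)R_0Q_1Q_2\equiv(\kappa-1)\Gamma,\qquad L_1P\equiv D(P).
\]
The factors $d$ and $e$ in Lemma~\ref{lem:L} are units. Hence, up to a unit, $F_m$ is the determinant of the $m$ elements $\Gamma,D(P^{(1)}),\dots,D(P^{(m-1)})$ of $\cO[u]/(Q)$.

These elements, and also $\Pi$, lie in the module $W$ of forms of degree $3m$ that are invariant under our substitution. The linear forms $u-\xi$ and $u-\bar\xi$ are eigenvectors of the substitution, and their eigenvalues $-\xi$ and $-\bar\xi$ are the two primitive cube roots of unity. So $W$ is free of rank $m+1$, with basis
\begin{equation}\label{eq:basis}
(u-\xi)^{3k}(u-\bar\xi)^{3(m-k)},\qquad 0\le k\le m.
\end{equation}
At the origin, an invariant form divisible by $Q_0$ is divisible by the three pairwise coprime forms $Q_0,Q_1,Q_2$. If it has degree $3m$, it is a scalar multiple of $\Pi$. Thus the reduction map $W/\cO\Pi\to\cO[u]/(Q)$, between free modules of rank $m$, is injective at the origin and hence an isomorphism. We conclude that
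\begin{equation}\label{eq:detW}
F_m\doteq\det\nolimits_W\big(\Pi,\Gamma,D(P^{(1)}),\dots,D(P^{(m-1)})\big).
\end{equation}

Now consider the map $W\to\cO^2$ that sends $G$ to the values of $G/\Pi$ at $\xi$ and $\bar\xi$. By \eqref{eq:basis} it is onto, and its kernel $W^0$ is a direct summand of rank $m-1$. By \eqref{eq:D}, each $D(P^{(k)})$ lies in $W^0$. By Lemma~\ref{lem:rigid}, these $m-1$ elements are linearly independent at the origin, so they form a basis of $W^0$. The images of $\Pi$ and $\Gamma$ in $\cO^2$ are $(1,1)$ and $(3r(\xi),3r(\bar\xi))$. Hence \eqref{eq:detW} gives \eqref{eq:claim}.

Finally, using $\xi-1=\xi^2$ and $\xi^3=-1$,
\[
r(\xi)=\xi^m\prod_{k=1}^m\frac{1-\xi w_k}{1-\bar\xi z_k},
\]
and $r(\bar\xi)$ is obtained by exchanging $\xi$ and $\bar\xi$. The constant term of $r(\xi)-r(\bar\xi)$ is $\xi^m-\xi^{-m}$, which is nonzero exactly when $3\nmid m$. This proves (1), by taking both kinds of field $\K$. If $3\mid m$, the constant term vanishes and the linear part is $\xi^m(\bar\xi-\xi)\sum_k(z_k+w_k)$. This proves (2), by taking $\K=\mathbb C$.
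\end{proof}

\section{Proofs of the main results}\label{sec:main}

We begin with some formulas common to both theorems. Antisymmetrizing \eqref{eq:formula} in $\bw$ gives
\begin{equation}\label{eq:Theta}
\Theta_m(n;i,j)=\frac1{m!^2}\Big[\prod_{k=1}^m z_k^{i-1}w_k^{j-1}\Big]\,
\Delta(\bz)\Delta(\bw)\,F_m\,U\,\det\big(H_n(z_k,w_l)\big)_{k,l=1}^m ,
\end{equation}
where $U$ is a power series with constant term $1$ that does not depend on $n$. Write
\begin{equation}\label{eq:chi}
H_n(z,w)=\sum_ku_{n-k}\,\chi_k(z)\chi_k(w),\qquad
\chi_k(z)=\Big(\frac z{1-z}\Big)^k\frac{h_{n-k}(z)}{u_{n-k}}=z^k+\cdots .
\end{equation}
Only the indices $k<\min(i,j)$ affect \eqref{eq:Theta}, and we discard the others. By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
\det\big(H_n(z_k,w_l)\big)=\sum_{k_1<\dots<k_m}u_{n-k_1}\cdots u_{n-k_m}\det\big(\chi_{k_t}(z_l)\big)\det\big(\chi_{k_t}(w_l)\big).
\end{equation}
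From \eqref{eq:h}, for $\alpha\le N-1$,
\begin{equation}\label{eq:coef}
u_N=\binom{2N-2}{N-1}\Big/\binom{3N-2}{N-1},\qquad
[z^\alpha]\frac{h_N(z)}{u_N}=\binom{N-1+\alpha}{\alpha}\prod_{t=0}^{\alpha-1}\frac{N-1-t}{2N-2-t}.
\end{equation}
We also need, for $i\ge m$, the numbers
\[
\gamma_{m,i}=\Big[\prod_{k=1}^mz_k^{i-1}\Big]\Delta(\bz)^2\exp\Big(\sum_kz_k\Big)
=m!\,\det\Big(\frac1{(i-1-\alpha-\beta)!}\Big)_{\alpha,\beta=0}^{m-1}.
\]
Multiplying row $\alpha$ by $(i-1-\alpha)!$ turns the last determinant into a Vandermonde determinant in the distinct numbers $i-1-\alpha$. Thus $\gamma_{m,i}\ne0$. For $i=m$ the matrix is antitriangular, and $\gamma_{m,m}=\pm m!$.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Fix $i,j$ and $m\le\min(i,j)$, and let $n$ be large. By \eqref{eq:coef}, the coefficients of $\chi_k$ and the ratio $u_{n+1}/u_n$ are rational functions of $n$, and this ratio tends to $16/27$. Hence $\Theta_m/u_n^m$ is a rational function of $n$. We find its leading term.

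Put $\varepsilon=2/n$ and multiply all the variables by $\varepsilon$. By \eqref{eq:coef}, $\varepsilon^{-k}\chi_k(\varepsilon z)$ tends to $z^k\exp(z)$ coefficientwise. The term $(k_1,\dots,k_m)=(0,\dots,m-1)$ therefore dominates \eqref{eq:CB}. With $\Sigma=\sum_k(z_k+w_k)$, we get
\[
\det\big(H_n(\varepsilon z_k,\varepsilon w_l)\big)=\frac{A_{n-m}}{A_n}\,\varepsilon^{m(m-1)}\big(\Delta(\bz)\Delta(\bw)\exp(\Sigma)+o(1)\big)
\]
coefficientwise. Let $\delta=1$ if $3\mid m$ and $\delta=0$ otherwise. By Proposition~\ref{prop:F},
\[
F_m(\varepsilon\bz;\varepsilon\bw)=\varepsilon^\delta\big(c_m\Sigma^\delta+o(1)\big),\qquad c_m\ne0.
\]
In the coefficient extraction \eqref{eq:Theta}, only the homogeneous part of $\Sigma^\delta\exp(\Sigma)$ of degree $\nu=m(i+j-2m)$ contributes. This part is $\nu^\delta\Sigma^\nu/\nu!$, where $0^0=1$. Therefore
\begin{equation}\label{eq:asym}
\Theta_m(n;i,j)=\frac{A_{n-m}}{A_n}\Big(\frac n2\Big)^{\nu-\delta}\Big(\frac{c_m\,\nu^\delta\,\gamma_{m,i}\,\gamma_{m,j}}{m!^2}+o(1)\Big).
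\end{equation}
The constant is nonzero unless $\delta=1$ and $\nu=0$, that is, unless $m=i=j$ is a multiple of $3$.

When $m=i=j$, the monomial extracted in \eqref{eq:Theta} has the same total degree as $\Delta(\bz)^2\Delta(\bw)^2$. Only the lowest-degree parts of the factors then contribute, and for every $n\ge m$ we have exactly
\begin{equation}\label{eq:top}
\Theta_m(n;m,m)=F_m(0;0)\,\frac{A_{n-m}}{A_n}.
\end{equation}
This vanishes when $3\mid m$. So the number $\mu$ of nonzero terms in \eqref{eq:mean} is the number in the statement of the theorem.

The same count holds for $\E_n[M_{i,j}]$. Indeed, the $m$th terms coming from the last three corner sums in \eqref{eq:diff} are either absent or, by \eqref{eq:asym}, of lower order than $\Theta_m(n;i,j)$. In the exceptional case they are all absent.

Each of the two sequences is thus a sum of $\mu$ nonzero terms $\theta_m(n)$, with distinct indices $m$, such that $\theta_m(n)/u_n^m$ is rational in $n$. Its $\mu+1$ consecutive shifts lie in the span of the $\theta_m$ over $\mathbb Q(n)$, so it has a recurrence of order $\mu$.

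Conversely, substitute the sum into a recurrence of order $r$. The result is a polynomial in $u_n$ with coefficients rational in $n$. Since $u_n$ decays exponentially, each coefficient must vanish, so each $\theta_m$ satisfies the recurrence separately. Divide by $\theta_m(n)$ and by the highest power of $n$ in the coefficients of the recurrence, and let $n\to\infty$. We find that the $\mu$ distinct numbers $(16/27)^m$ are roots of one nonzero polynomial of degree at most $r$. Hence $r\ge\mu$.

For the last assertion, suppose there were a nontrivial recurrence of order $r$ with coefficients polynomial in $(n,i,j)$. It would remain nontrivial for some fixed $i,j>r+1$, contradicting what we have just proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:denom}]
Let $n-s<N\le n$. The hypothesis gives $2N<p\le3N-2$. By \eqref{eq:coef}, $v_p(u_N)=-1$ and the coefficients of $h_N/u_N$ are $p$-integral. It follows from \eqref{eq:chi} that
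\[
v_p\big([z^\alpha w^\beta]H_n\big)\ge-1\qquad\text{for }\alpha,\beta<s.
\]
For $i,j\le s$, formula \eqref{eq:formula} expresses $m!\,\Theta_m(n;i,j)$ as an integer polynomial of degree $m$ in these coefficients. As $m<p$, we obtain $v_p(\Theta_m(n;i,j))\ge-m$.

Each of the three numbers in the theorem is $\Theta_s(n;s,s)$ plus a signed sum of terms with $m<s$. Those terms have valuation greater than $-s$. On the other hand, \eqref{eq:top} and Proposition~\ref{prop:F}(1) give
\[
v_p\big(\Theta_s(n;s,s)\big)=v_p\big(F_s(0;0)\big)+v_p(u_nu_{n-1}\cdots u_{n-s+1})=-s. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bulk}]
Let $\mathcal S=\{7^k11^l:k,l\ge0\}$. Suppose that $s\in\mathcal S$ and that $p\equiv-1$ modulo $231=3\cdot7\cdot11$. Then $(-p)^s\equiv1$ modulo $3s$, and so $p^s\equiv-1$ modulo $3s$, since $s$ is odd. By Theorem~\ref{thm:denom}, the denominator of $\E_n[M_{s,s}]$ is divisible by $p^s$ for every prime $p$ in this residue class with $2n<p\le3(n-s)+1$. If $s/n\to\alpha$, the prime number theorem for arithmetic progressions shows that the logarithms of these primes add up to $(1-3\alpha+o(1))n/120$. This gives \eqref{eq:height} whenever $s\in\mathcal S$ and $s/n\to\alpha$.

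Since $\log7/\log11$ is irrational, the ratio of consecutive elements of $\mathcal S$ tends to $1$. We may therefore take $s_n$ to be the largest element of $\mathcal S$ not exceeding $\alpha n$.

The sequence $\lfloor\alpha n\rfloor$ takes every value in $\mathcal S$, so \eqref{eq:height} also holds at the position $\lfloor\alpha n\rfloor$ for infinitely many $n$. Now, a P-recursive sequence of rational numbers has a recurrence with coefficients in $\Z[n]$. The denominator of its $n$th term then divides a constant times a product of at most $n$ values of the leading coefficient, and so is at most $\exp(O(n\log n))$. This is incompatible with \eqref{eq:height}. The same proof applies to the other two quantities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bij}]
We use two facts from~\cite[Theorems 3.2 and 3.3]{AC21}, where TSSCPPs of order $n$ correspond to the graph with index $n-1$. First, the probability that $q$ given distinct lozenges are all present is, up to sign, a $2q\times2q$ Pfaffian of entries of the inverse Kasteleyn matrix. Second, each such entry is an integer linear combination of products of at most two numbers of the form
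\[
\frac{\text{integer}}{(k-\ell)!\,(3n-1-k-2\ell)!},\qquad 0\le\ell\le k\le n-1 .
\]
For a prime $p>2n$, each of these numbers has valuation at least $-1$. Hence the mean of an integer polynomial of degree $q$ in the lozenge indicators has valuation at least $-2q$.

If such a polynomial computes $\Psi(\pi)_{s,s}$, its mean is $\E_n[M_{s,s}]$, because $\Psi$ is a bijection. For large $n$, the previous proof supplies a prime $p>2n$ at which this mean has valuation $-s$. So $q\ge s/2$.

An algorithm that makes at most $q$ inspections is a decision tree of depth at most $q$. Its output is a sum over the leaves, in which each leaf contributes an integer times a product of at most $q$ indicators or their complements. This is an integer polynomial of degree at most $q$, so again $q\ge s/2$.
\end{proof}

\section{Proofs of the determinant identities}\label{sec:det}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
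The numerator of \eqref{eq:T} is an integer polynomial, antisymmetric in $\bz$ and in $\bw$. We check that it also vanishes when $e(z_1,z_2)=0$, that is, when $z_2=1/(1-z_1)$. In this case the first product in \eqref{eq:Omega} vanishes in row $1$, and the second vanishes in row $2$. As functions of $l$, these two rows are then proportional to
\[
\frac1{b(z_1,w_l)\,a'(z_1,w_l)}\qquad\text{and}\qquad\frac1{b(z_2,w_l)\,a(z_2,w_l)} .
\]
Since $a(z_2,w)=z_2\,b(z_1,w)$ and $b(z_2,w)=-z_2\,a'(z_1,w)$, they are proportional to each other. The factors in the denominator of \eqref{eq:T} are primitive, irreducible and pairwise coprime. By Gauss's lemma, $T_m\in\Z[\kappa,\bz,\bw]$, and its symmetry is clear.

As $z_1\to\infty$, the first row of $\Omega$ is $O(z_1^{2m-3})$ and each other row is $O(z_1)$. So the degree of $T_m$ in $z_1$ is at most
\[
m+(2m-3)+(m-1)-3(m-1)=m-1.
\]

For \eqref{eq:Trec}, take $x=z_m$ and $y=w_m$. When $x+y=1$, the factor $b(x,y)$ in \eqref{eq:T} kills every term of the determinant except those containing $\Omega_{m,m}$. By \eqref{eq:id2}, the numerator of $\Omega_{m,m}$ becomes $\kappa\,a(I,y)a(x,J)-e(I,x)e(J,y)$. For $k,l<m$, the same identities show that $\Omega_{k,l}$ is $e(z_k,x)e(x,z_k)$ times the corresponding entry of the matrix of size $m-1$. These row factors cancel the new factors $e$ in the denominator of \eqref{eq:T}. Finally, $b(z_k,y)=x-z_k$ and $b(x,w_l)=y-w_l$ cancel the new factors of the two Vandermonde products.
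\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:L}]
From the definitions,
\[
Q_1=(-1)^me(u,\bz),\qquad Q_2=e(\bz,u),\qquad R_1=(-1)^ma'(u,\bw),\qquad R_2=a(u,\bw).
\]
Let $\varphi_l(u)=1/(u-1+w_l)$. A direct computation gives
\[
\varphi_l(\sigma^2u)-\varphi_l(u)=\frac{d(u)}{a(u,w_l)\,b(u,w_l)},\qquad
\varphi_l(\sigma u)-\varphi_l(u)=\frac{d(u)}{a'(u,w_l)\,b(u,w_l)} .
\]
Hence $(-1)^md(z_k)^2\,\Omega_{k,l}$ is the value at $u=z_k$ of
\[
\kappa\,Q_1R_2\big(\varphi_l(\sigma^2u)-\varphi_l(u)\big)-Q_2R_1\big(\varphi_l(\sigma u)-\varphi_l(u)\big).
\]
For the polynomial $P=R\varphi_l$, which has degree $m-1$, we have $\varphi_l(\sigma^tu)=P_t/R_t$. So the last display equals $L_\kappa(R\varphi_l)/R$. Since $\prod_kR(z_k)=\pm b(\bz,\bw)$, taking determinants gives
\[
b(\bz,\bw)\,\det\Omega\,\prod_kd(z_k)^2=\pm\det\big(L_\kappa(R\varphi_l)(z_k)\big)_{k,l=1}^m .
\]
The matrix on the right is a product of three matrices. The first evaluates a polynomial modulo $Q$ at $z_1,\dots,z_m$, and has determinant $\Delta(\bz)$. The second is the matrix of $L_\kappa$ modulo $Q$. The third lists the coefficients of the polynomials $R\varphi_l$, and has determinant $\pm\Delta(\bw)$. Comparing with \eqref{eq:T} proves the lemma.
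\end{proof}

\end{document}
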